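\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{An explicit cooperative system for which\\ the limit set dichotomy fails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sontag and Wang showed that Hirsch's limit set dichotomy can fail for a
$C^1$ cooperative system in $\R^3$ with bounded trajectories, and that it
can do so on open sets of arbitrarily small initial states. We give a short
proof of their result, using an explicit vector field with an elementary
first integral.
\end{abstract}

\section{Introduction}\label{s-intro}

A system $\dot X=F(X)$ in $\R^n$ is \emph{cooperative} when the
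off-diagonal entries of the Jacobian of $F$ are nonnegative. Its forward
flow then preserves the componentwise order $\le$; general references
are~\cite{Hirsch-Smith,smith}. We write $P<Q$ when $P\le Q$ and $P\ne Q$.
An inequality between two sets means that it holds between each point of the
first and each point of the second. For \emph{strongly} cooperative systems,
Hirsch~\cite{Hirsch1,Hirsch2} proved the limit set dichotomy: two bounded
solutions with $X_1(0)<X_2(0)$ satisfy $\omega(X_1)<\omega(X_2)$, unless
their limit sets are one and the same set of equilibria.

Hirsch and Smith~\cite[Example 1.24]{Hirsch-Smith} showed that monotonicity
with respect to a circular cone does not suffice for this conclusion, and
left open the case of polyhedral cones. Sontag and Wang~\cite{SW} settled
that case with a cooperative counterexample of the form
\begin{equation}\label{e-sys}
\dot x=f(x),\qquad \dot y=g(y),\qquad \dot z=x+y-\sigma(z).
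\end{equation}
In their example $x$ and $y$ tend to zero from opposite sides, and the
integral of $x+y$ stays bounded but keeps oscillating. The limit sets are
therefore segments of the $z$-axis, and different segments can overlap. The
term $\sigma$ vanishes on a large interval and serves only to make all
trajectories bounded.

Both the form~\eqref{e-sys} and this mechanism are taken from~\cite{SW}.
What we change is the way the oscillation is obtained. Sontag and Wang
prescribe $x$ and $y$ as functions of time, and must then carry out two
series of estimates. One shows that the oscillation survives independent time
shifts of the two functions. The other shows that $g$, which is recovered by
inverting one of them, is $C^1$ at zero.

We prescribe a first integral instead, namely
\[
z+\ln\frac{x}{\abs{y}}+2\sin\Bigl(\frac14\ln x\Bigr)
\qquad (x>0>y,\ \sigma(z)=0).
\]
This gives $f$ and $g$ in closed form. The second term stays small because a
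wedge in the $(x,y)$-plane is forward invariant. The third term, a version of
the familiar function $\sin\ln x$, oscillates as $x\to0$, and so $z$ must
oscillate to compensate. Neither series of estimates is needed, and the
equations for $x$ and $y$ are never solved. The proof uses only the basic
theory of scalar differential equations. The precise result is
Proposition~\ref{p-main}.

\section{The Example}\label{s-example}

For $x\ne0$ put
\[
D(x)=1+\frac12\cos\Bigl(\frac14\ln\abs{x}\Bigr)\in\Bigl[\frac12,\frac32\Bigr].
\]
From now on, \eqref{e-sys} denotes the system with $f(0)=0$ and
\[
f(x)=-\frac{x\abs{x}}{D(x)},\qquad
g(y)=-y\abs{y},\qquad
\sigma(z)=z\,\bigl(\max\{\abs{z}-5,\,0\}\bigr)^2 .
\]
Every off-diagonal entry of its Jacobian is $0$ or $1$, so it is
cooperative. Solutions are written $X(t)=(x(t),y(t),z(t))$ and are considered
for $t\ge0$.

\begin{lemma}\label{l-basic}
The functions $f,g,\sigma$ are $C^1$ on $\R$. The origin is globally
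asymptotically stable for the $(x,y)$-subsystem, and each solution
of~\eqref{e-sys} is defined and bounded on $[0,\infty)$.
\end{lemma}

Next, define a wedge $W$ and a function $V$ on it by
\[
W=\Bigl\{(x,y):\ x>0>y,\ \ \frac12<\frac{x}{\abs{y}}<2\Bigr\},
\qquad
V(x,y)=\ln\frac{x}{\abs{y}}+2\sin\Bigl(\frac14\ln x\Bigr).
\]
Because $\ln 2<1$, we have
\begin{equation}\label{e-V}
\Bigl|V(x,y)-2\sin\Bigl(\frac14\ln x\Bigr)\Bigr|<1\qquad\text{on } W.
\end{equation}

\begin{lemma}\label{l-wedge}
A solution of the $(x,y)$-subsystem that starts in $W$ remains in $W$, and
along it $\dot V=-(x+y)$.
\end{lemma}

The two lemmas are verified in Section~\ref{s-proofs}. Our initial states
will be taken from the open set
\[
U=\Bigl\{(x,y,z):\ (x,y)\in W,\ \ \abs{V(x,y)}<\frac12,\ \ \abs{z}<1\Bigr\}.
\]
It contains the points $P_k=(e^{-4\pi k},-e^{-4\pi k},0)$, $k=1,2,\dots$, at
which $V=0$, and these points tend to the origin.

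\begin{proposition}\label{p-main}
The cooperative system~\eqref{e-sys} has the following properties.
\begin{enumerate}
\item If $X(0)\in U$, then $\omega(X)$ is a compact subset of the $z$-axis,
and it contains every point $(0,0,\zeta)$ with $\abs{\zeta-z(0)}\le\frac12$.
\item If $X_1(0)<X_2(0)$ are points of $U$ with $z_2(0)-z_1(0)<1$, then
neither $\omega(X_1)=\omega(X_2)$ nor $\omega(X_1)\le\omega(X_2)$ holds.
\item For every $\delta>0$ there is a pair as in (ii) with
$\abs{X_1(0)}<\delta$ and $\abs{X_2(0)}<\delta$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{r-generic}
Parts (ii) and (iii) give the conclusion of~\cite[Proposition 2.5]{SW}, and
part (i) gives the segment described in the introduction of that paper. We
also obtain the generic version, \cite[Remark 2.6]{SW}. Let $B\subset U$ be
an open ball about $P_k$ of radius less than $\frac12$. By (i), the relation
$\omega(X_1)\le\omega(X_2)$ fails for all pairs of initial states in $B$. By
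(ii), the limit sets are distinct whenever the initial states are distinct
and comparable. This covers the pairs differing only in $z(0)$, which are the
ones treated in the proof in~\cite{SW}, and also pairs that are strictly
ordered in all three coordinates.

As worded, that remark assumes only $z_1(0)\ne z_2(0)$. For distinctness, a
further hypothesis such as comparability has to be understood, whatever
$f,g,\sigma$ are. Indeed, every ball contains a point where $\dot z\ne0$, and
nearby points of its trajectory have different $z$-coordinates but the same
limit set.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{p-main}]
(i) By Lemma~\ref{l-basic}, $\omega(X)$ is compact and lies on the $z$-axis.
By Lemma~\ref{l-wedge}, $V(t)=V(x(t),y(t))$ is defined for all $t\ge0$, and
the function $z(0)+V(0)-V(t)$ has derivative $x+y$. By~\eqref{e-V} its
absolute value is less than $1+\frac12+3<5$, so $\sigma$ vanishes along it.
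It therefore solves the $z$-equation, and uniqueness gives
\begin{equation}\label{e-z}
z(t)=z(0)+V(0)-V(t),\qquad \dot z=x+y .
\end{equation}
Since $\ln x(t)$ is continuous and tends to $-\infty$, the sine
in~\eqref{e-V} takes each of the values $1$ and $-1$ at arbitrarily large
times. At such times $V(t)>1$ and $V(t)<-1$, respectively. As
$\abs{V(0)}<\frac12$, we then have $z(t)<z(0)-\frac12$ and
$z(t)>z(0)+\frac12$, respectively. By continuity, $z(t)$ takes each value in
$[z(0)-\frac12,z(0)+\frac12]$ at arbitrarily large times. Since
$(x(t),y(t))\to(0,0)$, this proves (i).

(ii) By (i), $\omega(X_1)$ contains $(0,0,z_1(0)+\frac12)$, while
$\omega(X_2)$ contains the strictly lower point $(0,0,z_2(0)-\frac12)$. This
rules out $\omega(X_1)\le\omega(X_2)$.

Solutions of a scalar $C^1$ equation cannot cross, so $x_1\le x_2$ and
$y_1\le y_2$ at all times. By~\eqref{e-z}, the difference $d=z_2-z_1$
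satisfies
\[
d(0)\ge0,\qquad \dot d=(x_2-x_1)+(y_2-y_1)\ge0 .
\]
Since $X_1(0)\ne X_2(0)$, either $d(0)>0$ or $\dot d(0)>0$. Hence
$d(t)\ge d(1)>0$ for $t\ge1$, and
$\limsup_{t\to\infty} z_2(t)>\limsup_{t\to\infty} z_1(t)$. The two limit sets
thus have different highest points.

(iii) Choose $k$ with $\abs{P_k}<\delta$, and take $X_1(0)=P_k$ and
$X_2(0)=P_k+(0,0,\varepsilon)$ with $\varepsilon>0$ small.
\end{proof}

\section{Proofs of the Lemmas}\label{s-proofs}

\subsection{Proof of Lemma~\ref{l-basic}}

The functions $g$ and $\sigma$ are plainly $C^1$. The function $f$ is odd and
smooth away from $0$, and $\abs{f(x)}\le2x^2$ gives $f'(0)=0$. For $x>0$ we
have $\abs{D'(x)}\le1/(8x)$, so
\[
\abs{f'(x)}=\abs{-\frac{2x}{D(x)}+\frac{x^2D'(x)}{D(x)^2}}\le 5x .
\]
Thus $f'$ is continuous at $0$ as well.

Global asymptotic stability follows from the signs $xf(x)<0$ for $x\neq0$ and
$yg(y)<0$ for $y\ne0$. In particular, $\abs{x(t)+y(t)}\le\abs{x(0)}+\abs{y(0)}$.
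Since $\sigma(z)\to\pm\infty$ as $z\to\pm\infty$, along any given solution
$z\dot z<0$ whenever $\abs{z}$ exceeds some constant. The solution is
therefore bounded, and hence exists for all $t\ge0$.\qed

\subsection{Proof of Lemma~\ref{l-wedge}}

By uniqueness, the signs $x>0>y$ persist, so $\dot x=-x^2/D(x)$ and
$\dot y=y^2$. For $u=1/x$ and $v=-1/y$ we get
\[
\dot u=\frac1{D(x)}\in\Bigl[\frac23,2\Bigr],\qquad \dot v=1 .
\]
Hence $2u-v$ and $2v-u$ are nondecreasing. Membership in $W$ means exactly
that both are positive, so the solution stays in $W$. Finally,
\[
\dot V=\frac{D(x)}{x}\,\dot x-\frac1y\,\dot y=-x-y,
\]
as claimed.\qed

\end{document}
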